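\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Xn}{\mathcal{L}_n}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spa}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Strict inequalities between Mordell constants]
{A short proof of the strict inequalities between generic Mordell constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shapira and Weiss proved that the generic value of the Mordell constant
increases strictly from one diagonal-invariant homogeneous space of
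lattices to a larger one, provided that the smaller space has finite
volume or, more generally, that the inclusion of the associated algebras
is non-essential. We give a short elementary proof of both statements. An
extremal cube is enlarged by an explicit shear, built from a Galois
conjugate of a coordinate function. Linear algebra in the span of the
stabilizer shows that the shear belongs to the larger group. No theorems
on arithmetic groups or unipotent flows are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Mordell constant}
Fix $n\ge2$, let $G=\SL_n(\R)$, and let $\Xn$ be the space of lattices of
covolume one in $\R^n$. A box $\prod_i[-b_i,b_i]$ is \emph{admissible} for
$\Lambda\in\Xn$ if the origin is the only point of $\Lambda$ in its
interior. The \emph{Mordell constant} of $\Lambda$ is
\[
\kappa(\Lambda)=\sup\Big\{b_1\cdots b_n:\ \prod_i[-b_i,b_i]
\text{ is admissible for }\Lambda\Big\}.
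\]
It is invariant under the group $A\subset G$ of positive diagonal
matrices, and Minkowski's convex body theorem gives $0<\kappa\le1$. For
the history of this quantity see \cite[Chap.~3]{GL} and \cite{German}, and
for more recent results see \cite{SW2,Zhang}.

\subsection{Homogeneous measures and associated algebras}
A \emph{homogeneous $A$-invariant measure} is a nonzero locally finite
$H$-invariant measure $\mu$ on a closed $A$-invariant orbit
$H\Lambda\subset\Xn$, where $H\subset G$ is a closed connected subgroup.
Its \emph{generic value} $\kappa_\mu$ is the essential supremum of
$\kappa$ with respect to $\mu$. This agrees with the terminology of
\cite{SW}; see \S\ref{sec: caveat}. We give new proofs of the two strict
inequalities of Shapira and Weiss. The first concerns finite measures.

\begin{thm}[{\cite[Theorem 1.4]{SW}}]\label{thm: finite}
If $\mu_1,\mu_2$ are homogeneous $A$-invariant measures, $\mu_1$ is finite,
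and $\supp\mu_1\subsetneq\supp\mu_2$, then $\kappa_{\mu_1}<\kappa_{\mu_2}$.
\end{thm}

The second allows infinite measures. For a partition $\PP$ of
$\{1,\dots,n\}$, the \emph{block group} $H(\PP)$ is the identity component
of the group of matrices in $G$ that are block diagonal with respect to
$\PP$. Let $D(\PP)$ consist of the real diagonal matrices that are scalar
on each block, and put $V_\Lambda=\spa_\Q\Lambda$. The \emph{associated
algebra} is
\[
\A_\Lambda(\PP)=\{a\in D(\PP): aV_\Lambda\subset V_\Lambda\}.
\]
It is a commutative finite dimensional $\Q$-algebra without nilpotents,
and hence a product of number fields. The inclusion of a subalgebra in it
is \emph{non-essential} if the subalgebra fails to project onto at least
one of these fields.

\begin{thm}[{\cite[Theorem 6.1]{SW}}]\label{thm: general}
Let $\mu_1,\mu_2$ be the homogeneous measures on closed orbits
$H(\PP_1)\Lambda\subsetneq H(\PP_2)\Lambda$. If the inclusion
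$\A_\Lambda(\PP_2)\subset\A_\Lambda(\PP_1)$ is non-essential, then
$\kappa_{\mu_1}<\kappa_{\mu_2}$.
\end{thm}

\subsection{The method}
The only earlier proof we know is the one in \cite{SW}. It first
classifies the homogeneous spaces involved and finds in each a lattice
constructed from number fields. This uses Margulis's non-divergence
theorem, Dirichlet's unit theorem, and results of Borel--Harish-Chandra,
Ratner, Tomanov--Weiss \cite{TW} and Prasad--Raghunathan. It then takes a
lattice with an extremal cube. If no shear frees a face of the cube of
lattice points, convex separation yields a linear relation among those
points. The Kernel Lemma of \cite{SW}, which applies an automorphism of
$\C$ to this relation, gives a contradiction.

We take three ideas from that proof: the extremal cube, the shearing of
one face, and the use of $\Aut(\C)$. The simplification has two sources.
First, the shear can be written down. For any lattice $\Lambda$ and any
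$\sigma\in\Aut(\C)$, the function
\[
v\longmapsto\operatorname{Re}\sigma(v_i/\delta)\qquad(v\in\Lambda)
\]
extends to a linear form on $\R^n$, and it equals $1$ at every lattice
point with $v_i=\delta$. Adding a small multiple of it to the $i$-th
coordinate moves all those points outward at once. Second, we then need to
know only which coordinates this form involves. That can be read off from
the irreducible subspaces for the stabilizer of $\Lambda$, and none of the
theorems listed above is required.

\subsection{Organization of the paper}
After the preliminaries in \S\ref{sec: generalities}, we construct the
shear in \S\ref{sec: shear}. Theorem~\ref{thm: finite} is proved in
\S\ref{sec: finite} and Theorem~\ref{thm: general} in
\S\ref{sec: general}. These last two sections are independent of each
other.

\subsection{Caveat to the reader}\label{sec: caveat}
In \cite{SW}, $\kappa_\mu$ is introduced as the almost sure value of
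$\kappa$, and is also defined as the supremum of $\kappa$ on $\supp\mu$.
An almost sure value is necessarily the essential supremum, and
Lemma~\ref{lem: cube} shows that the supremum on the support is too. So
our proofs apply with either definition. That $\kappa$ is almost
everywhere constant is a separate result, \cite[Theorem 1.2]{SW}, which we
neither use nor reprove. The same goes for the full classification of
closed orbits. Statement numbers in \cite{SW} refer to the arXiv version.

\section{Generalities}\label{sec: generalities}

\subsection{Extremal cubes}
Write $C_\delta=[-\delta,\delta]^n$. We use Mahler's criterion \cite{GL}
in the following form: for each $\delta>0$, the lattices for which
$C_\delta$ is admissible form a compact subset of $\Xn$. The next lemma is
standard; compare \cite[Theorem 3.1]{SW}.

\begin{lem}\label{lem: cube}
Let $\mu$ be a homogeneous $A$-invariant measure. Then $\kappa_\mu$ is the
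supremum of $\kappa$ on $\supp\mu$, and the cube $C_\delta$ with
$\delta^n=\kappa_\mu$ is admissible for some lattice in $\supp\mu$.
\end{lem}

\begin{proof}
Meeting a given compact box only at the origin is an open condition on a
lattice. Hence each set $\{\kappa>c\}$ is open, and so it has positive
measure exactly when it meets $\supp\mu$. This proves the first claim.
Since $A$ can turn any box into a cube, there are $\delta_k\nearrow\delta$
and $\Lambda_k\in\supp\mu$ with $C_{\delta_k}$ admissible for $\Lambda_k$.
By Mahler's criterion the $\Lambda_k$ have a limit point. It lies in
$\supp\mu$, and $C_\delta$ is admissible for it.
\end{proof}

\subsection{Groups containing $A$}\label{sec: groups}
We recall two consequences of Baire's theorem for closed subgroups of $G$.
First, if $H\Lambda$ is closed and $\Gamma$ is the stabilizer of $\Lambda$
in $H$, then $H/\Gamma\to H\Lambda$ is a homeomorphism. Second, if
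$H_1\Lambda\subset H_2\Lambda$ and $H_1$ is connected, then
$H_1\subset H_2$. Indeed, countably many cosets of $H_2$ cover $H_1$, so
$H_1\cap H_2$ is open in $H_1$. In particular, the group defining a
homogeneous $A$-invariant measure contains $A$.

Let $E_{ij}$ be the matrix units and $D$ the algebra of real diagonal
matrices. The diagonal entries of $a\in D$ are denoted by $a_i$. Let
$H\supset A$ be closed and connected, with Lie algebra $\hh$. The
characters $a_i/a_j$ $(i\ne j)$ of $A$ are distinct and nontrivial, so
$\hh$ is spanned by the traceless diagonal matrices and the $E_{ij}$ that
it contains. Since $E_{ij}E_{jk}=[E_{ij},E_{jk}]$ for $i\ne k$, the space
$D+\hh$ is an associative algebra. It contains $\exp\hh$, and therefore
$H$.

Whenever an orbit $H\Lambda$ is under discussion, we write
\[
\Gamma=\{h\in H:h\Lambda=\Lambda\},\qquad
R=\spa_\R\Gamma\subset\Mat_n(\R).
\]
In a basis of $\Lambda$ the elements of $\Gamma$ are integer matrices, so
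$\spa_\Z\Gamma$ is a lattice in $R$. Left and right multiplication by
$\gamma\in\Gamma$ preserve this lattice, and thus have determinant $\pm1$
on $R$.

\subsection{Galois conjugation}\label{sec: galois}
Let $X$ be the space of complex linear forms on $\C^n$, with basis the
coordinate functions $x_1,\dots,x_n$. Matrices act on $X$ on the right by
composition, so that $x_iE_{ij}=x_j$. For $J\subset\{1,\dots,n\}$ put
\[
X_J=\spa_\C\{x_j:j\in J\},\qquad 1_J=\sum_{j\in J}E_{jj}.
\]

Fix $\Lambda\in\Xn$. Given a field automorphism $\sigma$ of $\C$, a form
$\xi\in X$ and $m\in\Mat_n(\C)$, define $\xi^\sigma$ and $m^\sigma$ by
writing $\xi$ and $m$ \emph{in a basis of $\Lambda$} and applying $\sigma$
to their entries. This action of $\Aut(\C)$ respects sums and products,
and
\[
(c\,\xi)^\sigma=\sigma(c)\,\xi^\sigma,\qquad
\xi^\sigma(v)=\sigma(\xi(v))\qquad(c\in\C,\ v\in\Lambda).
\]
The fixed field of $\Aut(\C)$ is $\Q$. Hence $m$ is fixed by every
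$\sigma$ if and only if $mV_\Lambda\subset V_\Lambda$. We call such
matrices \emph{rational}; they are in particular real.

By an \emph{irreducible subspace} we mean a minimal nonzero
$\Gamma$-invariant complex subspace of $X$. The elements of $\Gamma$ are
rational, so $\xi\mapsto\xi^\sigma$ commutes with $\Gamma$. Therefore
\begin{equation}\label{eq: permutes}
\Aut(\C)\text{ permutes the irreducible subspaces of each dimension.}
\end{equation}

\section{The Shear Lemma}\label{sec: shear}

The following lemma replaces both the Kernel Lemma and the convexity
argument of \cite[\S6]{SW}, of which it is an explicit dual form.

\begin{lem}[Shear Lemma]\label{lem: shear}
Let $C_\delta$ be admissible for $\Lambda\in\Xn$, and let $H\subset G$ be
a closed subgroup with Lie algebra $\hh$. Suppose that for some
$\sigma\in\Aut(\C)$, some index $i$ and some set of indices $J\not\ni i$
we have
\[
x_i^\sigma\in X_J\qquad\text{and}\qquad E_{ik}\in\hh\ \text{ for all }k\in J.
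\]
Then $\kappa(u\Lambda)>\delta^n$ for some $u\in H$.
\end{lem}

\begin{proof}
Let $f=\operatorname{Re}\big(x_i^\sigma/\sigma(\delta)\big)$. This is a
real linear form on $\R^n$ involving only the coordinates in $J$, and
$f(v)=\operatorname{Re}\sigma(v_i/\delta)$ for $v\in\Lambda$. With $e_i$
the $i$-th standard basis vector, the maps
\[
u_t(y)=y+tf(y)e_i
\]
form a one-parameter subgroup of $H$. They preserve the cylinder
$Z=\{y:|y_k|<\delta\text{ for all }k\ne i\}$. Since $i\notin J$, there is
a constant $c$ with $|f|\le c$ on $Z$.

By admissibility and discreteness, there is $\eta>0$ such that each
nonzero $v\in\Lambda\cap Z$ has either $v_i=\pm\delta$ or
$|v_i|\ge\delta+\eta$. Take $t=\eta/(c+1)$. In the first case $f(v)=\pm1$,
with the same sign as $v_i$, so $|(u_tv)_i|=\delta+t$. In the second case
$|(u_tv)_i|\ge\delta+\eta-ct=\delta+t$. Thus the box with $i$-th half-side
$\delta+t$ and all other half-sides $\delta$ is admissible for
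$u_t\Lambda$.
\end{proof}

\section{Strict inequalities for finite measures}\label{sec: finite}

We need one fact about orbits of finite volume. It is known
(see \cite[\S6]{LW} and \cite[\S\S3--4]{SW}), and we prove it directly
after deducing the theorem.

\begin{prop}\label{prop: finite}
Let $H\supset A$ be closed and connected, and let $H\Lambda$ be a closed
orbit carrying a finite nonzero $H$-invariant measure. Then $H=H(\PP)$ for
some partition $\PP$, and $\Aut(\C)$ permutes the spaces $X_Q$, $Q\in\PP$,
transitively.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm: finite}]
By Lemma~\ref{lem: cube}, choose $\Lambda\in\supp\mu_1$ for which
$C_\delta$ is admissible, where $\delta^n=\kappa_{\mu_1}$. The two
supports are orbits $H_1\Lambda$ and $H_2\Lambda$ with
$A\subset H_1\subsetneq H_2$, and Proposition~\ref{prop: finite} gives
$H_1=H(\PP)$. The Lie algebra $\hh_2$ of $H_2$ contains some $E_{ij}$ with
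$i$ and $j$ in different blocks $Q$ and $Q'$ of $\PP$. It then also
contains $E_{ik}=[E_{ij},E_{jk}]$ for every other $k\in Q'$. Choose
$\sigma$ taking $X_Q$ to $X_{Q'}$. The Shear Lemma with $J=Q'$ gives
$u\in H_2$ with $\kappa_{\mu_2}\ge\kappa(u\Lambda)>\kappa_{\mu_1}$.
\end{proof}

The first two steps below adapt the usual invariant measure proof of
Borel's density theorem; compare \cite{Furstenberg}.

\begin{proof}[Proof of Proposition \ref{prop: finite}]
\textbf{Step 1.} Let $p:H\to\R$ be continuous, and suppose that
\begin{equation}\label{eq: weight}
p(ah\gamma)=\pm\chi(a)p(h)\qquad(a\in A,\ h\in H,\ \gamma\in\Gamma)
\end{equation}
for a continuous character $\chi:A\to\R_{>0}$. We claim that $p=0$ if
$\chi$ is nontrivial. Indeed, $|p|$ is a function on $H\Lambda$. The
disjoint sets $\{2^k\le|p|<2^{k+1}\}$, $k\in\Z$, are shifted by any
$a\in A$ with $\chi(a)=2$, so they all have the same measure. As the total
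measure is finite, they are null, and $p=0$ by continuity.

\medskip\noindent
\textbf{Step 2.} We show that $R=D+\hh$. Let $d=\dim R$, let $H$ act on
$\bigwedge^d\Mat_n(\R)$ by left multiplication, and let $w$ span the line
$\bigwedge^dR$. Then $\gamma w=\pm w$ for $\gamma\in\Gamma$. Wedge
products of matrix units form a basis of eigenvectors for $A$, and each
coordinate $p(h)$ of $hw$ in this basis satisfies \eqref{eq: weight}. By
Step~1, $A$ fixes $hw$. Thus $ahR=hR$, and since $1\in R$,
\[
h^{-1}ah\in R\qquad(a\in A,\ h\in H).
\]
Taking $h=1$ gives $D=\spa_\R A\subset R$. Taking $h=1+E_{ij}$ with
$E_{ij}\in\hh$ gives $a+(a_i-a_j)E_{ij}\in R$, so $E_{ij}\in R$. The
reverse inclusion holds because $H\subset D+\hh$.

\medskip\noindent
\textbf{Step 3.} Since $D\subset R$, every irreducible subspace has the
form $X_Q$. For each $i\in Q$ it is spanned by $x_iR$, which means that
\begin{equation}\label{eq: block}
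Q=\{i\}\cup\{j:E_{ij}\in\hh\}\qquad(i\in Q).
\end{equation}
Take one irreducible subspace. By \eqref{eq: permutes} its distinct
conjugates are irreducible subspaces $X_{Q_1},\dots,X_{Q_r}$, and the
$Q_\ell$ are disjoint. Let $J$ be their union, and put
$p(h)=\det(h|_{X_J})$ for $h\in H\subset R$.

Let $\gamma\in\Gamma$. Every $\sigma$ preserves $X_J$ and commutes with
$\gamma$, so it fixes $p(\gamma)$. Hence $p(\gamma)\in\Q$. But $p(\gamma)$
is a product of eigenvalues of $\gamma$, which are algebraic units, so
$p(\gamma)=\pm1$. The nonzero function $p$ therefore satisfies
\eqref{eq: weight} with $\chi(a)=\prod_{j\in J}a_j$. By Step~1 this
character is trivial, that is, $J=\{1,\dots,n\}$. So the $Q_\ell$ form a
partition $\PP$, and \eqref{eq: block} gives $H=H(\PP)$.
\end{proof}

\section{Strict inequalities for non-essential inclusions}\label{sec: general}

Call a block \emph{large} if it has at least two elements. The following
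weak form of \cite[Theorem 4.2]{SW} is all that we need about closed
orbits. It asserts nothing about individual one-element blocks, which is
why the classification of closed torus orbits \cite{TW} can be avoided.

\begin{prop}\label{prop: closed}
If $H(\PP)\Lambda$ is closed, then $\Aut(\C)$ permutes the matrices $1_Q$,
where $Q$ runs over the large blocks of $\PP$.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm: general}]
Write $\A_k=\A_\Lambda(\PP_k)$. The group $H(\PP_1)$ commutes with
$D(\PP_1)\supset D(\PP_2)$, so neither algebra changes when $\Lambda$
moves in $\supp\mu_1$. By Lemma~\ref{lem: cube} we may assume that
$C_\delta$ is admissible for $\Lambda$, where $\delta^n=\kappa_{\mu_1}$.

Let $F$ be a field factor of $\A_1$ onto which $\A_2$ does not project.
The identity of $F$ is a nonzero diagonal idempotent; choose $i$ so that
its $i$-th entry is $1$. The map $a\mapsto a_i$ on $\A_1$ is then the
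projection to $F$ followed by an embedding of $F$ in $\R$. Hence there is
$a\in\A_1$ with
\begin{equation}\label{eq: new entry}
a_i\ne b_i\qquad\text{for all }b\in\A_2.
\end{equation}
Let $Q$ be the block of $\PP_2$ containing $i$. We apply
Proposition~\ref{prop: closed} to $\PP_2$.

\medskip\noindent
\textbf{Step 1.} \emph{The block $Q$ is large.} Let $U$ be the union of
the one-element blocks of $\PP_2$. By the proposition, $1-1_U$ is
rational. Hence $b=a1_U$ is rational, and so it belongs to $\A_2$. If
$i\in U$ then $b_i=a_i$, contradicting \eqref{eq: new entry}.

\medskip\noindent
\textbf{Step 2.} \emph{Some $\sigma\in\Aut(\C)$ fixes $1_Q$ and moves
$a_i$.} Otherwise $\sigma(a_i)$ depends only on $1_Q^\sigma$, and we can
form
\[
b=\sum\sigma(a_i)\,1_Q^\sigma,
\]
with one term for each of the finitely many conjugates of $1_Q$. The terms
are permuted by $\Aut(\C)$, so $b$ is rational. They are multiples of
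$1_{Q'}$ for distinct blocks $Q'$ of $\PP_2$, so $b\in\A_2$ and $b_i=a_i$.
This again contradicts \eqref{eq: new entry}.

\medskip\noindent
\textbf{Step 3.} Apply this $\sigma$ to the identities $x_i1_Q=x_i$ and
$x_ia=a_ix_i$. We obtain
\[
x_i^\sigma1_Q=x_i^\sigma,\qquad x_i^\sigma a=\sigma(a_i)\,x_i^\sigma.
\]
The first equation says that $x_i^\sigma\in X_Q$. By the second, the
coefficient $c$ of $x_i$ in $x_i^\sigma$ satisfies $ca_i=c\,\sigma(a_i)$,
so $c=0$. The Shear Lemma with $J=Q\setminus\{i\}$ gives $u\in H(\PP_2)$
with $\kappa_{\mu_2}\ge\kappa(u\Lambda)>\kappa_{\mu_1}$.
\end{proof}

It remains to prove Proposition~\ref{prop: closed}.

\subsection{Siegel's bound}
Siegel showed that $\kappa$ is bounded away from zero; see
\cite{Davenport} and \cite[\S7.6]{German}. For completeness we include the
classical argument by successive minima.

\begin{lem}[Siegel]\label{lem: Siegel}
Every $A$-orbit in $\Xn$ contains a lattice for which $C_{2^{-n}}$ is
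admissible.
\end{lem}

\begin{proof}
Let $\Lambda\in\Xn$, and use the $\ell^1$-norm on $\R^n$. Choose
successively a shortest vector $w_k\in\Lambda$ outside
$W_{k-1}=\spa_\R(w_1,\dots,w_{k-1})$, and let $\lambda_k$ be its length.
Then $\lambda_1\le\dots\le\lambda_n$ and
$\prod\lambda_k\ge|\det(w_1,\dots,w_n)|\ge1$.

Put $s_k=|x_1|+\dots+|x_k|$. For $k=n,\dots,2$ in turn, take a nontrivial
linear relation among $x_1,\dots,x_k$ on $W_{k-1}$, and renumber these $k$
coordinates so that the coefficient of $x_k$ is largest in absolute value.
Then $s_k\le2s_{k-1}$ on $W_{k-1}$, and the later renumberings do not
affect this inequality.

The box with half-sides $2^{-n}\lambda_1,\dots,2^{-n}\lambda_n$ is now
admissible. Indeed, a lattice point $v\in W_k\setminus W_{k-1}$ in it
would satisfy
\[
\lambda_k\le s_n(v)\le2^{n-k}s_k(v)\le k2^{-k}\lambda_k<\lambda_k.
\]
Some element of $A$ takes this box to a cube containing $C_{2^{-n}}$.
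\end{proof}

\subsection{The span of the stabilizer}
From now on $H=H(\PP)$ and $H\Lambda$ is closed. For a block $Q$ put
$M_Q=\spa_\R\{E_{ij}:i,j\in Q\}$, and let $M=\bigoplus_QM_Q$, so that
$R\subset M$. Let $S=\prod_Q\SL(\R^Q)\subset H$.

The next proof uses the familiar fact that a bounded polynomial along a
unipotent trajectory is constant. Boundedness comes from Siegel's bound,
which takes the place of the non-divergence theorem in
\cite[Proposition 2.5]{SW}.

\begin{lem}\label{lem: density}
Let $W\subset M$ be a subspace which is preserved, with determinant
$\pm1$, by conjugation by each element of $\Gamma$. Then $W$ is preserved
by conjugation by $S$.
\end{lem}

\begin{proof}
Let $d=\dim W$, let $H$ act on $\bigwedge^dM$ by conjugation, and let $w$
span $\bigwedge^dW$. Let $p(h)$ be a coordinate of $hw$ in the basis of
wedge products of matrix units, and assume that $p$ is not identically
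zero. There is a character $\chi$ of $A$ such that
$p(ah\gamma)=\pm\chi(a)p(h)$ for $a\in A$ and $\gamma\in\Gamma$. Let
$\Sigma$ be the finite group of signed permutation matrices in $H$, and
put
\[
\Phi(h)=\prod_{s\in\Sigma}p(sh).
\]
For $a\in A$, the matrix $\bar a=\prod_{s\in\Sigma}sas^{-1}$ is scalar on
each block, so it acts trivially on $M$. Hence
\[
|\Phi(ah\gamma)|=\chi(\bar a)\,|\Phi(h)|=|\Phi(h)|.
\]
Thus $|\Phi|$ is a continuous $A$-invariant function on $H\Lambda$. As
$H\Lambda$ is closed, Lemma~\ref{lem: Siegel} and Mahler's criterion give
a compact subset of $H\Lambda$ meeting every $A$-orbit in it. So $\Phi$ is
bounded.

Since $p$ is real analytic and $H$ is connected, $\Phi(h)\ne0$ for a dense
set of $h\in H$. Fix such an $h$, and let $u_t=1+tE_{ij}$ with $i\ne j$ in
the same block. The nonzero polynomials $t\mapsto p(su_th)$, $s\in\Sigma$,
have a bounded product, so each of them is constant. In particular
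$p(u_th)=p(h)$, and letting $h\to1$ gives $p(u_t)=p(1)$. This holds for
every coordinate, so $u_tw=w$. The matrices $u_t$ generate $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: closed}]
We first show that $M_Q\subset R$ for every large block $Q$. Let $i\ne j$
be in $Q$. Conjugation by $S$ does not preserve the line $\R E_{ij}$. By
Lemma~\ref{lem: density}, some $\gamma\in\Gamma$ fails to commute with
$E_{ij}$, and so is not scalar on $\R^Q$. Choose $y\in\R^Q$ with $y$ and
$\gamma y$ independent, and then $g\in S$ with $gy\in\R e_i$ and
$g\gamma y\in\R e_j$. The matrix $r=g\gamma g^{-1}$ has $r_{ji}\ne0$. By
\S\ref{sec: groups}, Lemma~\ref{lem: density} also applies to $W=R$, so
\[
(1+tE_{ij})\,r\,(1-tE_{ij})\in R\qquad(t\in\R).
\]
The coefficient of $t^2$ is $-r_{ji}E_{ij}$, and hence $E_{ij}\in R$. As
$R$ is an algebra, it follows that $M_Q\subset R$.

Let $U$ be the union of the one-element blocks, so that
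\begin{equation}\label{eq: decomposition}
X=X_U\oplus\bigoplus_{Q\text{ large}}X_Q.
\end{equation}
If $Q$ is large, then any $\Gamma$-invariant subspace $Y\subset X$ with
$Y1_Q\ne0$ contains $X_Q$, because $M_Q\subset R$. On $X_U$ the group
$\Gamma$ acts diagonally. Therefore the $X_Q$ with $Q$ large are exactly
the irreducible subspaces of dimension at least two, and $X_U$ is the sum
of those of dimension one. By \eqref{eq: permutes}, $\Aut(\C)$ preserves
$X_U$ and permutes the other summands of \eqref{eq: decomposition}. It
therefore permutes the projections $1_Q$ onto them.
\end{proof}

\end{document}
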